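\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Dgm}{\mathsf{Dgm}}

\title{Confidence Bands for Robust Persistence Diagrams\\ using a Single Score Vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robust persistence diagrams summarize the topology of data through the superlevel sets of a robust kernel density estimator. Vishwanath, Fukumizu, Kuriki and Sriperumbudur obtained uniform confidence bands for them by chaining, under an entropy condition on the kernel. In this work, we give a short and elementary proof of their theorem. An algebraic identity bounds the estimation error by the norm of one average of bounded, centered vectors, and a convexity argument shows that this average is small. The proof needs no entropy condition and cites no concentration inequality. It gives a narrower band, of order $n^{-1/2}$ for every bounded kernel.
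\end{abstract}

\section{Introduction}

A persistence diagram computed from a sample contains both genuine features and features due to sampling noise. A confidence band in the bottleneck distance helps to tell them apart. For diagrams built from the kernel density estimator (KDE), such bands were constructed by \citet{fasy}. To limit the effect of outliers, \citet{vfks} replaced the KDE by the robust KDE of \citet{kim}, an M-estimator in a reproducing kernel Hilbert space (RKHS). Their main statistical result \cite[Theorem 4.7]{vfks} is a uniform confidence band for the resulting diagram.

The robust KDE has no closed form, and the proof in \cite{vfks} controls the empirical risk over a whole ball of candidate estimators. It uses second derivatives of the risk, localization, McDiarmid's inequality, an entropy integral and covering numbers of the RKHS. The resulting rate depends on the entropy of the kernel, and ranges from $n^{-1/2}$ down to nearly $n^{-1/4}$.

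We know of no other proof of this theorem, but entropy has been avoided in related problems. \citet{escande} and \citet{schotz} do so in metric spaces, by combining growth and quadruple inequalities with stability under the replacement of one observation. Closer to our argument is the idea of examining the empirical gradient only at the population minimizer. It is classical for regularized kernel methods (\cite{zhang}; \cite[Chapters 5--6]{steinwart}), and also appears in the recent work \cite{nguyen}. The closest result is that of \citet[Theorem 1]{mathieu}, who compares an M-estimator of location in a Hilbert space with its average score. That comparison assumes that the data are concentrated relative to the scale of the loss, and it loses a constant factor and an additive term in the probability. We use the same idea. Our observation is that, for the robust KDE, the comparison is deterministic, holds for every distribution, and follows from a one-line identity with exactly the constant stated in \cite{vfks}.

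\textbf{Contributions.} 1) We bound the distance between two robust persistence diagrams by the norm of a single vector (Section~\ref{sec:sensitivity}). 2) We deduce a band of order $n^{-1/2}$ that implies the band of \cite{vfks}, without its assumptions on the entropy of the kernel or on the distribution (Section~\ref{sec:bands}). The complete proof is in Appendix~\ref{app:proofs}. Apart from textbook facts, it relies only on the stability theorem for persistence diagrams, which converts a bound on functions into a bound on diagrams.

\textbf{Definitions and Notations.} Let $\mathcal P(\R^d)$ denote the Borel probability measures on $\R^d$. We fix a bandwidth $\sigma>0$ and a reproducing kernel $K_\sigma$ on $\R^d$. In \cite{vfks} the kernel is a radial density; we only need it to be bounded and Borel measurable. Its RKHS is $(\HH,\|\cdot\|)$, its feature map is $\Phi(x)=K_\sigma(\cdot,x)$, and $\nu=\|K_\sigma\|_\infty^{1/2}$. Integrals of $\HH$-valued functions are taken in the weak sense, so they commute with inner products. The set of mean embeddings is $\G=\{\int\Phi\,dQ: Q\in\mathcal P(\R^d)\}$. Since $\|\Phi(x)\|\le\nu$ and $h(x)=\langle h,\Phi(x)\rangle$, we have
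\begin{equation}\label{eq:basic}
\|\Phi(x)-g\|\le 2\nu\quad(g\in\G),\qquad\qquad \|h\|_\infty\le\nu\|h\|\quad(h\in\HH).
\end{equation}

\section{Persistence Diagrams: Preliminaries}

We recall what is needed from persistent homology and refer to \cite{chazal} for details.

\textbf{Persistence Diagrams.} Let $g$ be a real function on $\mathcal X\subseteq\R^d$. As $r$ decreases, homology classes of the superlevel sets $\{g\ge r\}$ appear and disappear. The diagram $\Dgm(g)$ records the two levels for each class as a point in the plane. The \emph{bottleneck distance} $W_\infty$ between two diagrams is the infimum of all $t$ for which they can be matched with no point moving more than $t$ in the $\ell_\infty$ norm. Points may be matched to the diagonal.

\textbf{Stability.} We call $g$ \emph{tame} if the inclusion $\{g\ge r\}\subseteq\{g\ge s\}$ induces a map of finite rank on homology whenever $r>s$. As in \cite{vfks}, every function whose diagram we take is assumed to be tame.

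\begin{proposition}[Stability \cite{cohen,chazal}]\label{prop:stability}
If $g$ and $h$ are tame, then $W_\infty(\Dgm(g),\Dgm(h))\le\|g-h\|_\infty$.
\end{proposition}

\section{Robust Persistence Diagrams and their Scores}

Throughout, $\rho:[0,\infty)\to[0,\infty)$ is a convex loss that satisfies the assumptions of \cite{vfks}:
\begin{description}
\item[$(\mathcal A1)$] $\rho$ vanishes at $0$, increases strictly, and has Lipschitz constant $M$.
\item[$(\mathcal A2)$] The derivative $\rho'$ is bounded and continuous, and vanishes at $0$.
\item[$(\mathcal A3)$] The weight $\varphi(z)=\rho'(z)/z$ extends to a bounded Lipschitz function on $[0,\infty)$.
\item[$(\mathcal A4)$] $\rho$ is twice differentiable, and both $\rho''$ and $\varphi$ are nonincreasing.
\end{description}
An example is the Charbonnier loss $\rho(z)=\sqrt{1+z^2}-1$. The constant in the band of \cite{vfks} is
\[
\mu=2\min\{\varphi(2\nu),\,\rho''(2\nu)\}.
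\]
If $\mu=0$, that band has infinite radius and there is nothing to prove. We therefore assume $\mu>0$.

For $Q\in\mathcal P(\R^d)$, the \emph{robust KDE} $f_Q$ is a minimizer over $g\in\G$ of
\[
J_Q(g)=\int\rho\big(\|\Phi(x)-g\|\big)\,dQ(x),
\]
and $\Dgm(f_Q)$ is the \emph{robust persistence diagram}. Given $X_1,\dots,X_n$ drawn iid from $P$, with empirical measure $P_n$, the goal is to compare $\Dgm(f_{P_n})$ with $\Dgm(f_P)$. In \cite{vfks}, these two functions are written $f^n_{\rho,\sigma}$ and $f_{\rho,\sigma}$.

Our analysis uses the \emph{score}
\[
S(u)=\varphi(\|u\|)\,u,\qquad u\in\HH,
\]
which is the gradient of $u\mapsto\rho(\|u\|)$ and satisfies $\|S(u)\|=\rho'(\|u\|)\le M$. The following result (proved in Appendix~\ref{app:score}) is the usual estimating equation. For empirical measures it appears in \cite[Lemma 1]{kim}.

\begin{lemma}\label{lem:score}
For every $Q\in\mathcal P(\R^d)$, a minimizer $f_Q$ exists, and every minimizer satisfies
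\begin{equation}\label{eq:score}
\int S\big(\Phi(x)-f_Q\big)\,dQ(x)=0.
\end{equation}
\end{lemma}

\section{Theoretical Analysis of the Confidence Band}\label{sec:results}

In Section~\ref{sec:sensitivity} we compare the robust KDEs of two arbitrary distributions. In Section~\ref{sec:bands} we take one of them to be the empirical measure of the other.

\subsection{Sensitivity to a change of distribution}\label{sec:sensitivity}

The next result (proved in Appendix~\ref{app:comparison}) bounds the distance from $f_P$ to $f_Q$ by the amount by which $f_P$ fails to solve the estimating equation of $Q$.

\begin{proposition}\label{prop:comparison}
For all $P,Q\in\mathcal P(\R^d)$,
\[
\|f_Q-f_P\|\le\frac{2}{\mu}\,\Big\|\int S\big(\Phi(x)-f_P\big)\,dQ(x)\Big\|.
\]
\end{proposition}

Taking $Q=P$ shows that $f_P$ is unique. The right-hand side does not involve $f_Q$, which is why no supremum over candidate estimators will be needed.

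\subsection{Confidence bands from samples}\label{sec:bands}

For $Q=P_n$, the integral in Proposition~\ref{prop:comparison} is an average of independent, bounded, centered vectors. This leads to our main result (proved in Appendix~\ref{app:band}).

\begin{theorem}\label{thm:band}
For every $P\in\mathcal P(\R^d)$, $n\ge1$ and $0<\alpha<1$, with probability at least $1-\alpha$,
\[
W_\infty\big(\Dgm(f_{P_n}),\Dgm(f_P)\big)\le\|f_{P_n}-f_P\|_\infty\le\frac{2M\nu}{\mu}\sqrt{\frac{2\log(2/\alpha)}{n}}.
\]
\end{theorem}

We now recover the theorem of \cite{vfks} (proved in Appendix~\ref{app:original}). There, the parameters $a_\sigma$ and $p$ come from the hypothesis that the $k$th entropy number of the embedding $\HH\to L_\infty(\mathcal X)$ is at most $a_\sigma k^{-1/(2p)}$, and $P$ has compact support and a tame density. We need neither hypothesis.

\begin{corollary}[{\cite[Theorem 4.7]{vfks}}]\label{cor:original}
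Let $a_\sigma>1$, $0<p<1$ and $\gamma>12/\sqrt{\log2}$. If $p=1/2$, let $C\ge1/8$ and $n\ge2$. Define
\[
\xi(n,p)=\begin{cases}
\gamma\,\dfrac{a_\sigma^p}{1-2p}\;n^{-1/2}&\text{if } 0<p<1/2,\\[3mm]
\gamma\,C\sqrt{a_\sigma}\;n^{-1/2}\log n&\text{if } p=1/2,\\[2mm]
\gamma\,\dfrac{p\sqrt{a_\sigma}}{2p-1}\;n^{-1/(4p)}&\text{if } 1/2<p<1.
\end{cases}
\]
Then, for every $0<\alpha<1$,
\[
\sup_{P\in\mathcal P(\R^d)}P^{\otimes n}\left\{W_\infty\big(\Dgm(f_{P_n}),\Dgm(f_P)\big)>\frac{2M\nu}{\mu}\left(\xi(n,p)+\sqrt{\frac{2\log(1/\alpha)}{n}}\right)\right\}\le\alpha.
\]
\end{corollary}

\begin{remark}
Three details of the statement printed in \cite{vfks} need comment.

(i) An undefined factor $\delta$ multiplies the square root there. It equals $1$ in the radius derived at the end of their proof, and we use that value.

(ii) For $p=1/2$, the bound is asserted for a fixed constant $C>3-\log(9a_\sigma)$. It cannot hold for every such constant, since for large $a_\sigma$ this would allow a negative radius. Corollary~\ref{cor:original} shows that any such constant with $C\ge1/8$ works.

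(iii) For $p=1/2$, the case $n=1$ has to be excluded. Here $\xi=0$, so the radius tends to $0$ as $\alpha\to1$. But $f_{P_1}=\Phi(X_1)$, and for a Gaussian kernel and $P$ uniform on an interval, its peak exceeds that of $f_P$ by a fixed amount.
\end{remark}

\begin{remark}\label{rem:consequences}
We note two further consequences of the argument.

(i) At a fixed bandwidth, the robust persistence diagram is consistent at the rate $n^{-1/2}$, however smooth or rough the kernel is. The example in Appendix~\ref{app:example} shows that the exponent in Theorem~\ref{thm:band} cannot be improved.

(ii) For $Q=(1-\epsilon)P+\epsilon\delta_x$ with $0\le\epsilon\le1$, Eq.~\eqref{eq:score} reduces the integral in Proposition~\ref{prop:comparison} to $\epsilon S(\Phi(x)-f_P)$. Hence
\[
W_\infty\big(\Dgm(f_Q),\Dgm(f_P)\big)\le\epsilon\,\frac{2\nu}{\mu}\,\rho'\big(\|\Phi(x)-f_P\|\big).
\]
A separate result, \cite[Theorem 4.2]{vfks}, states an infinitesimal version of this bound with a smaller constant. We do not recover that constant, and Appendix~\ref{app:example} shows that it is not valid in general.
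\end{remark}

\section{Conclusion \& Discussion}

We derived the confidence band for robust persistence diagrams from an estimating equation, an algebraic identity and a tail bound for one sum of vectors. The entropy condition and the three regimes of the original theorem turn out to be unnecessary. Like the original, our band is informative only when the loss is convex with $\rho''(2\nu)>0$. It would be useful to have an equally short treatment of non-convex losses, such as the Hampel loss used in the experiments of \cite{vfks}.

\appendix
\numberwithin{equation}{section}

\section{Proofs for Sections 3 and 4}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:score}}\label{app:score}

Consider $J_Q$ on all of $\HH$. Since $\rho$ is convex, strictly increasing and Lipschitz, $J_Q$ is convex and continuous, and $J_Q(g)\to\infty$ as $\|g\|\to\infty$. It therefore has a minimizer on $\HH$. Let $g$ be any such minimizer. The function $u\mapsto\rho(\|u\|)$ has the bounded gradient $S$, including at $u=0$ because $\rho'(0)=0$. Differentiating under the integral in each direction gives
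\[
\int S\big(\Phi(x)-g\big)\,dQ(x)=0,
\qquad\text{that is,}\qquad
g=\frac{\int w\,\Phi\,dQ}{\int w\,dQ},\quad w(x)=\varphi\big(\|\Phi(x)-g\|\big).
\]
The weight $w$ is bounded. It is positive because $\varphi$ is nonincreasing and $\rho'(z)\ge\rho(z)/z>0$ for $z>0$. Hence $g\in\G$. So $J_Q$ has the same minimizers on $\G$ as on $\HH$, and they all satisfy Eq.~\eqref{eq:score}. \qed

\subsection{Proof of Proposition~\ref{prop:comparison}}\label{app:comparison}

Let $u,v\in\HH$ have norms $a,b\le2\nu$. Expanding both sides, with $\rho'(z)=z\varphi(z)$, verifies the identities
\begin{align*}
\langle S(u)-S(v),\,u-v\rangle&=\big(\rho'(a)-\rho'(b)\big)(a-b)+\big(\varphi(a)+\varphi(b)\big)\big(ab-\langle u,v\rangle\big),\\
\|u-v\|^2&=(a-b)^2+2\big(ab-\langle u,v\rangle\big).
\end{align*}
(Identities of this kind are familiar from the $p$-Laplace equation \cite{lindqvist}.) We have $ab-\langle u,v\rangle\ge0$ by Cauchy--Schwarz. By $(\mathcal A4)$, both $\rho''$ and $\varphi$ are at least $\mu/2$ on $[0,2\nu]$. Comparing the two lines term by term gives
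\[
\langle S(u)-S(v),\,u-v\rangle\ge\frac\mu2\,\|u-v\|^2.
\]
By Eq.~\eqref{eq:basic}, we may take $u=\Phi(x)-f_P$ and $v=\Phi(x)-f_Q$. Then $u-v=f_Q-f_P$ does not depend on $x$. Integrate with respect to $Q$. The term $S(v)$ vanishes by Eq.~\eqref{eq:score}, leaving
\[
\frac\mu2\,\|f_Q-f_P\|^2\le\Big\langle\int S\big(\Phi(x)-f_P\big)\,dQ(x),\;f_Q-f_P\Big\rangle.
\]
The result follows from Cauchy--Schwarz. \qed

\subsection{Proof of Theorem~\ref{thm:band}}\label{app:band}

Put $Z_i=S(\Phi(X_i)-f_P)/M$ and $T_k=Z_1+\dots+Z_k$, with $T_0=0$. The $Z_i$ are independent, satisfy $\|Z_i\|\le1$, and have mean zero by Eq.~\eqref{eq:score}. Proposition~\ref{prop:stability}, Eq.~\eqref{eq:basic} and Proposition~\ref{prop:comparison} give
\[
W_\infty\big(\Dgm(f_{P_n}),\Dgm(f_P)\big)\le\|f_{P_n}-f_P\|_\infty\le\nu\,\|f_{P_n}-f_P\|\le\frac{2M\nu}{\mu}\cdot\frac{\|T_n\|}{n}.
\]
The theorem therefore follows by taking $t=\sqrt{2n\log(2/\alpha)}$ in
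\begin{equation}\label{eq:tail}
P^{\otimes n}\{\|T_n\|\ge t\}\le2e^{-t^2/(2n)},\qquad t>0.
\end{equation}
This inequality is due to \citet[Theorem 3.5]{pinelis}, as is the use of $\cosh$ below; see also \cite{kallenberg}. We prove it directly, by applying the chord argument of \citet{hoeffding} to the squared norm.

Fix $\lambda>0$. The function $y\mapsto\cosh(\lambda\sqrt y)$ is increasing and convex on $[0,\infty)$, since its power series has nonnegative coefficients. For a fixed $s\in\HH$ of norm $r$,
\[
\|s+Z_k\|^2\le Y:=r^2+2\langle s,Z_k\rangle+1.
\]
The variable $Y$ lies in $[(r-1)^2,(r+1)^2]$, and its mean $r^2+1$ is the midpoint of this interval. A convex function lies below its chord, so
\[
\E\cosh\big(\lambda\|s+Z_k\|\big)\le\E\cosh\big(\lambda\sqrt Y\big)\le\frac{\cosh(\lambda(r-1))+\cosh(\lambda(r+1))}{2}=\cosh(\lambda r)\cosh\lambda.
\]
Apply this with $s=T_{k-1}$, conditionally on $X_1,\dots,X_{k-1}$. By induction,
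\[
\E\cosh(\lambda\|T_n\|)\le(\cosh\lambda)^n\le e^{n\lambda^2/2}.
\]
Since $\cosh(\lambda t)\ge e^{\lambda t}/2$, Markov's inequality with $\lambda=t/n$ gives Eq.~\eqref{eq:tail}. \qed

\subsection{Proof of Corollary~\ref{cor:original}}\label{app:original}

Since $\sqrt{2\log(2/\alpha)}\le\sqrt{2\log2}+\sqrt{2\log(1/\alpha)}$, Theorem~\ref{thm:band} reduces the claim to $\sqrt n\,\xi(n,p)\ge\sqrt{2\log2}$. If $p\ne1/2$, then $\sqrt n\,\xi(n,p)\ge\gamma>12$. If $p=1/2$, then $\sqrt n\,\xi(n,p)\ge\frac\gamma8\log2>\frac32\sqrt{\log2}$. \qed

\section{Supplementary Example}\label{app:example}

This example supports Remark~\ref{rem:consequences} and is not used in the proofs above. Take the Charbonnier loss and the kernel $K_\sigma(x,y)=\max\{1-|x-y|,0\}$ on $\R$. Then $\nu=1$, and $\Phi(0)$ and $\Phi(3)$ are orthonormal. For $|\epsilon|<1$, let
\[
Q_\epsilon=\frac{1+\epsilon}2\,\delta_0+\frac{1-\epsilon}2\,\delta_3,\qquad r=\frac1{\sqrt2}.
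\]
By Eq.~\eqref{eq:score}, $f_{Q_\epsilon}=(\frac12+s)\Phi(0)+(\frac12-s)\Phi(3)$, where $s=s(\epsilon)$ is the unique solution of
\[
(1+\epsilon)\,\rho'(r-\sqrt2\,s)=(1-\epsilon)\,\rho'(r+\sqrt2\,s).
\]
Thus $s(0)=0$, and the implicit function theorem gives $s'(0)=\rho'(r)/(\sqrt2\,\rho''(r))=3/4$. The function $f_{Q_\epsilon}$ consists of two disjoint peaks of heights $\frac12\pm s$. Hence, as $\epsilon\to0$,
\begin{equation}\label{eq:example}
W_\infty\big(\Dgm(f_{Q_\epsilon}),\Dgm(f_{Q_0})\big)=|s(\epsilon)|=\tfrac34|\epsilon|+o(|\epsilon|).
\end{equation}

\textbf{The Rate.} If $P=Q_0$, then $P_n=Q_{\epsilon_n}$, where $\sqrt n\,\epsilon_n$ is asymptotically standard normal. By Eq.~\eqref{eq:example}, the bottleneck error is of exact order $n^{-1/2}$.

\textbf{The Persistence Influence.} For $\epsilon>0$ we have $Q_\epsilon=(1-\epsilon)Q_0+\epsilon\delta_0$. The persistence influence of the point $0$ at $Q_0$, defined in \cite{vfks} as the limit of the distance in Eq.~\eqref{eq:example} divided by $\epsilon$, is therefore $3/4$. The hypotheses of \cite[Theorem 4.2]{vfks} hold here, but the upper bound stated there evaluates to
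\[
\frac{\rho'(r)}{\varphi(r)-r\varphi'(r)}=\frac{r(1+r^2)}{1+2r^2}=\frac{3}{4\sqrt2}<\frac34.
\]
The discrepancy comes from a missing absolute value on $\varphi'$ in \cite[Appendix A.1]{vfks}. It has no bearing on the confidence band.

\end{document}
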